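\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Reflection matrices of Cremmer--Gervais type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be the Cremmer--Gervais braid matrix of $GL_n(\C)$, $n\geq 3$, with
deformation parameter $q$. We find all numerical solutions of the associated
constant reflection equation and, for $q^4\neq 1$, all meromorphic solutions of
the reflection equation with spectral parameter. The solutions are not assumed
to be invertible.
\end{abstract}

\section*{Introduction}

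Let $V$ be a complex vector space of dimension $n$ and $S\in\End(V\ot V)$ the
braid matrix of a quantum general linear group. Consider the reflection
equation (RE) $[SKS,K]=0$, where $K\in\End(V)$ acts on the second factor. Its
solutions are the characters of the RE algebra, and they are used to realize
quantum conjugacy classes as quantum homogeneous spaces \cite{DM}. The version
of the RE with spectral parameter describes the integrable boundary conditions
of the vertex model defined by $S$. The problem is to find all solutions of
these two equations.

For the standard matrix $S$, the constant equation was solved in \cite{Mu}, and
the invertible solutions with spectral parameter were found in \cite{RV}; see
\cite{AM} for recent work on a graded version. Quantum conjugacy classes exist
for the non-standard quantum groups as well \cite{MO}, but much less is known
about their characters. The principal non-standard example is the
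Cremmer--Gervais matrix \cite{CG}. For $n=2$ it reduces to the standard one. For
$n=3$, Motegi and Yamada \cite{MY} solved the equation with spectral parameter by
reducing it to $38$ scalar equations, and obtained two families. To our
knowledge, the classification has remained open for every $n\geq 4$, even for
the constant equation.

Here we solve both equations for all $n\geq 3$. The non-scalar constant
solutions form three explicit families (Theorem~\ref{th:const}). One of them
consists of the multiples of companion matrices, so a solution may have $n$
arbitrary eigenvalues, while in the standard case it has at most two non-zero
ones. The non-scalar solutions with spectral parameter also form three families
(Theorem~\ref{th:spec}). The third has no separate existence for $n=3$, and it
acquires additional members for $n=4$. We assume $q^2\neq1$ in the first theorem
and $q^4\neq 1$ in the second. Other Belavin--Drinfeld triples are not treated.

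We start from the idea by which Mudrov and Ostapenko \cite{MO} quantized orbit
bundles. If $L$ satisfies the RE, then the Hecke relation for $S$ allows one to
compute the RE for polynomials in $L$. Whether it holds is then decided by the
polynomial identity of $L$ and by a scalar shift, which exchanges the RE with
its modified form. We apply this to a companion matrix, its inverse and its
resolvents, and we use it both to construct solutions and to discard
candidates. The candidates come from a new necessary condition. We realize $V$
as a space of polynomials, apply the RE to $f\ot f$, and evaluate the result at
two roots of $f$. This leaves very few possibilities for the commutator of $K$
with multiplication by the variable.

Several formulas in our lists have known prototypes. The third constant family
is a finite-dimensional form of Noumi's operator \cite{N}. The passage from
constant to spectral solutions for Hecke matrices goes back to \cite{LM} for
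quadratic minimal polynomials and to \cite{KM,IO} for higher degrees, where
special formulas for low degrees also occur. Related particular solutions for
Belavin's elliptic R-matrix appear in \cite{KH,FHLS}. Our main claim is the
completeness of the lists. All the solutions are verified below, so the proofs
do not depend on these references.

The material is arranged in the following way.

\noindent
Section~\ref{s:gen} fixes the notation and the two equations.

\noindent
In Section~\ref{s:nec} we derive necessary conditions, which determine a
solution up to an additive scalar.

\noindent
In Section~\ref{s:fun} we study functions of a solution of the RE, extending the
main lemma of \cite{MO}.

\noindent
In Section~\ref{s:const} we classify the constant solutions.

\noindent
In Section~\ref{s:spec} we classify the solutions with spectral parameter.

\noindent
The Appendix verifies the RE for the third constant family.

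\section{Generalities on the Cremmer--Gervais matrix}\label{s:gen}

\subsection{Realization on polynomials}

Denote by $V_k$ the space of polynomials in $z$ of degree less than $k$, and put
$V=V_n$, $n\geq 3$. For polynomials called $p$ and $w$, we write $p_j$ and $w_j$
for the coefficients of $z^j$. For $f\in V$, let $\ve(f)=f(0)$ and let $\tau(f)$
be the coefficient of $z^{n-1}$. We identify $f\ot g$ with $f(x)g(y)$.

Fix $q\in\C^\times$ with $q^2\neq1$, and put $t=q^{-2}$, $\be=1-t$. Define an
operator $T$ on $\C(x,y)$ by
\begin{equation}\label{T}
(TF)(x,y)=\frac{(tx-y)F(y,x)+\be xF(x,y)}{x-y}.
\end{equation}
It preserves $V\ot V$, since
\[
T(x^ay^b)=x^by^a+\be\sum_{b<i\leq a}x^iy^{a+b-i}-\be\sum_{a<i\leq b}x^iy^{a+b-i}.
\]
The restriction of $S=qT$ to $V\ot V$ is the Cremmer--Gervais braid matrix
\cite{CG,H}.

The following properties are read off from (\ref{T}). The operator $T$ commutes
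with multiplication by symmetric functions, and $TF=F$ if and only if $F$ is
symmetric. Further,
\begin{equation}\label{rel}
T^2=\be T+t,\qquad Tx=yT+\be x,\qquad Ty=xT-\be x,\qquad TyT=tx,
\end{equation}
and for $f,g\in V$
\begin{equation}\label{edge}
(1\ot\tau)T(f\ot g)=\tau(f)g,\qquad
(1\ot\ve)T(f\ot g)=t\ve(f)g+\be\ve(g)f .
\end{equation}

\subsection{The reflection equations}

Whenever an element of $\End(V)$ is composed with $T$, it acts on the variable
$y$. Put $R(u)=(1-u)T+\be u=q^{-1}(S-uS^{-1})$. For $a,b\in\End(V)$ and
$u,v\in\C^\times$, put
\[
E(a,b)=v\bigl(R(u/v)\,a\,R(uv)\,b-b\,R(uv)\,a\,R(u/v)\bigr).
\]

\begin{defin}
A {\em constant solution} is an operator $K\in\End(V)$ with $[TKT,K]=0$.
A {\em spectral solution} is a meromorphic $\End(V)$-valued function $K(u)$ on a
connected open subset of $\C^\times$ with $E\bigl(K(u),K(v)\bigr)=0$.
\end{defin}

A spectral solution may be multiplied by any scalar meromorphic function. Note
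also that
\begin{equation}\label{scalar}
[T,K]=0\quad\mbox{only if $K$ is a scalar.}
\end{equation}
Indeed, if $[T,K]=0$, then $f\ot Kf$ is fixed by $T$ and hence symmetric, so
every $f$ is an eigenvector of $K$.

\begin{rem}
The two-parameter Cremmer--Gervais matrix is obtained by conjugating $S$ with
$D\ot1$, where $(Df)(z)=f(dz)$, $d\in\C^\times$. This does not change the
solutions. If $K$ is made to act on the first factor, the solutions are
conjugated by $f(z)\mapsto z^{n-1}f(1/z)$.
\end{rem}

\section{Necessary conditions}\label{s:nec}

\subsection{Evaluation at roots}

\begin{defin}
The {\em displacement} of $K\in\End(V)$ is the linear map
\[
\nabla K\colon V_{n-1}\to V_{n+1},\qquad \nabla K(w)=K(zw)-zK(w).
\]
\end{defin}

If $\nabla K=0$, then $K(z^j)=z^jK(1)$ for $j<n$, and $K(1)$ is constant for
degree reasons. Thus $\nabla K$ determines $K$ up to an additive scalar. Clearly,
\begin{equation}\label{root}
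K\bigl((z-r)w\bigr)(r)=\nabla K(w)(r),\qquad r\in\C,\ w\in V_{n-1}.
\end{equation}
Given $a,b\in\End(V)$ and $w\in V_{n-2}$, put $A_i=\nabla a(z^iw)$ and
$B_i=\nabla b(z^iw)$ for $i=0,1$, and
\[
F_{ab}(x,y)=\bigl(B_1(x)-yB_0(x)\bigr)\bigl(A_1(y)-txA_0(y)\bigr).
\]

\begin{lm}\label{lm:roots}
Let $f=(z-r)(z-r')w$. The value of $aTb(f\ot f)$ at $(r,r')$ is $F_{ab}(r,r')$.
\end{lm}
\begin{proof}
Since $f(r)=0$, formula (\ref{T}) gives
\[
\bigl(Tb(f\ot f)\bigr)(r,y)=(bf)(r)\cdot(y-tr)(y-r')w(y).
\]
By (\ref{root}), $(bf)(r)=B_1(r)-r'B_0(r)$. Apply $a$ in the variable $y$, put
$y=r'$, and use (\ref{root}) again.
\end{proof}

We also need a well known fact on locally dependent operators.

\begin{lm}\label{lm:dep}
Consider a family of linear maps between two finite-dimensional spaces. Suppose
that on every vector their values span at most a line. Then either the maps
themselves span at most a line, or all their images lie in one line.
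\end{lm}
\begin{proof}
Let $P,Q$ be non-zero members of the family. For linear forms $\phi,\psi$ on the
target, $(\phi P)(\psi Q)=(\psi P)(\phi Q)$ as quadratic forms on the source. If
$P$ has rank at least two, choose $\phi P$ and $\psi P$ independent. Unique
factorization gives $\phi Q=c\,\phi P$, and varying $\psi$ we get $Q=cP$. Hence
non-proportional $P$ and $Q$ both have rank one. Their images coincide, as one
sees on a vector outside both kernels. Any other non-zero member is
non-proportional to $P$ or to $Q$, so it has the same image.
\end{proof}

\subsection{Displacement of a constant solution}

\begin{prop}\label{pr:const}
If $K$ is a constant solution, then $\nabla K(w)$, $w\in V_{n-1}$, is given by
one of the formulas
\[
\mbox{\rm(a)}\ w_{n-2}\,p,\quad
\mbox{\rm(b)}\ w_0\,p,\quad
\mbox{\rm(c)}\ z^{n-2}\delta(z)\,w(c/z),\quad
\mbox{\rm(d)}\ (c_1w_{n-2}-c_0w_0z)\,h,
\]
where $p\in V_{n+1}$, $\delta\in V_3$, $h\in V$, $c\in\C^\times$ and
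$c_0,c_1\in\C$.
\end{prop}
\begin{proof}
The operator $KTK$ commutes with $T$, so $KTK(f\ot f)$ is symmetric for all $f$.
By Lemma~\ref{lm:roots}, $F_{KK}$ is symmetric for all $w\in V_{n-2}$. But
\[
F_{KK}(x,y)-F_{KK}(y,x)=\be\bigl(xA_1(x)A_0(y)-yA_1(y)A_0(x)\bigr).
\]
Therefore Lemma~\ref{lm:dep} applies to the two maps $Pw=\nabla K(w)$ and
$Qw=z\nabla K(zw)$ on $V_{n-2}$.

If $P=0$ we get (a), and if $Q=0$ we get (b). If $Q=cP$ with $c\neq0$, then
$\nabla K(z^j)=c^jz^{-j}\nabla K(1)$ for $j\leq n-2$. So $\nabla K(1)\in V_{n+1}$
is divisible by $z^{n-2}$, which gives (c).

In the remaining case $n\geq4$, and $Pw=\omega(w)zh$, $Qw=\omega'(w)zh$ for some
non-zero $h\in V$ and linear forms $\omega,\omega'$. For $w\in V_{n-3}$ we have
$\omega(zw)zh=\nabla K(zw)=\omega'(w)h$, so both sides vanish. Thus $\nabla K$
kills $z,\dots,z^{n-3}$, sends $1$ to a multiple of $zh$, and sends $z^{n-2}$ to
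a multiple of $h$. This is (d).
\end{proof}

\subsection{Displacement of a spectral solution}

\begin{prop}\label{pr:spec}
Let $t\neq-1$ and let $K(u)$ be a spectral solution. Then, up to a scalar
meromorphic factor, $\nabla K(u)$ has one of the following forms, where
$0\neq p\in V_{n+1}$:
\begin{enumerate}
\item[\rm(a)] it does not depend on $u$;
\item[\rm(b)] $w\mapsto w(\xi/u)\,p$, with $\xi\neq0$;
\item[\rm(c)] $w\mapsto(c_0uw_0-c_1w_{n-2})\,p$, with $c_0c_1\neq0$ and $n\geq4$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $a=K(u)$, $b=K(v)$ and take $f$ as in Lemma~\ref{lm:roots}. Apply $E(a,b)$ to
$f\ot f$ and evaluate at $(r,r')$, where $r\neq r'$. The polynomials
$ab(f\ot f)$ and $ba(f\ot f)$ are divisible by $f(x)$, so they vanish at $(r,r')$
and at $(r',r)$. Also $vR(u/v)(f\ot f)=(v-tu)f\ot f$. After cancelling $1-uv$
and using (\ref{T}), we obtain the identity
\begin{multline}\label{main}
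(v-u)(tx-y)F_{ab}(y,x)+\be(vx-uy)F_{ab}(x,y)\\=(v-tu)(x-y)F_{ba}(x,y).
\end{multline}

1. We show that every $w\in V_{n-2}$ has one of two properties:
\begin{enumerate}
\item[(i)] as $u$ varies, the pairs $(A_0,A_1)$ span at most a line;
\item[(ii)] as $u$ varies, the pairs $(A_0,uA_1)$ span at most a line, and
$A_0,A_1$ are linearly dependent for each $u$.
\end{enumerate}
If $A_1$ vanishes identically in $u$, then (\ref{main}) becomes
\begin{equation}\label{zf}
\be t\,xy\,(vx-uy)\bigl(B_0(x)A_0(y)-A_0(x)B_0(y)\bigr)=0,
\end{equation}
and (i) holds. So assume $A_1\not\equiv0$.

Equation (\ref{main}) survives division of $A_0,A_1$ by a common function of $z$
alone, or of $u$ alone. Remove their common power of $z$, so that $A_0(0)$ and
$A_1(0)$ do not both vanish identically in $u$. Setting $x=0$, $y=z$ in
(\ref{main}) gives
\[
u\bigl(A_1B_1(0)-B_1A_1(0)\bigr)=z\bigl(uA_1B_0(0)-vB_1A_0(0)\bigr).
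\]
Exchanging $u$ with $v$ changes the signs of both brackets and replaces the
factor $u$ in front by $v$. Hence both brackets vanish. Fixing a generic $v$, we
see that $A_1$ is a function of $u$ times a fixed polynomial. We may therefore
divide by $A_1$ and assume that
\[
F_{ab}=\bigl(1-ym_v(x)\bigr)\bigl(1-txm_u(y)\bigr),\qquad m_u=A_0/A_1 .
\]
At $x=u\zeta$, $y=v\zeta$, equation (\ref{main}) reads $F_{ab}(y,x)=F_{ba}(x,y)$,
that is, $ym_u(x)=xm_v(y)$. Consequently $m_u(z)=uM(z/u)$ for a rational function
$M$. The three parts of
\[
F_{ab}=1-\bigl(txm_u(y)+ym_v(x)\bigr)+txy\,m_v(x)m_u(y)
\]
are thus homogeneous in $(u,v,x,y)$ of degrees $0$, $2$ and $4$, and each of them
satisfies (\ref{main}) separately.

The last part gives (\ref{zf}) with $m_u,m_v$ in place of $A_0,B_0$. So $M(z/u)$
and $M(z/v)$ are proportional, and $M(\zeta)=\kappa\zeta^{i+1}$ for some
$\kappa\in\C$ and some integer $i$. If $\kappa\neq0$, the middle part says that
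$tu^{-i}y^i+v^{-i}x^i$ satisfies (\ref{main}) in place of $F_{ab}$. For
$i\neq0,-1$, the coefficient of $y^{i+1}$ in this equation yields
\[
v^{1-i}-(1+t)uv^{-i}+tu^{1-i}=0,
\]
which is false as $t\neq-1$. Hence either $A_0=\kappa zA_1$, which gives (i), or
$A_0=\kappa uA_1$, which gives (ii).

2. Both properties are Zariski closed conditions on $w$. So one of them holds on
the whole of $V_{n-2}$.

Suppose it is (i), and apply Lemma~\ref{lm:dep} to the maps $w\mapsto(A_0,A_1)$
indexed by $u$. If they are proportional, we get (a). Otherwise $n\geq 4$ and
$(A_0,A_1)=\omega_u(w)(p,\tilde p)$, where the linear forms $\omega_u$ are not
all proportional. For $w\in V_{n-3}$ we have
$\omega_u(zw)p=\omega_u(w)\tilde p$. Take a linear form whose values $c_0,c_1$ on
$p,\tilde p$ are not both zero. Then every $\omega_u$ vanishes on the hyperplane
$(c_0z-c_1)V_{n-3}\subset V_{n-2}$, a contradiction.

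Suppose it is (ii), and apply Lemma~\ref{lm:dep} to the maps
$w\mapsto(A_0,uA_1)$. Assume first that their images lie in one line. That line
is spanned by a pair $(c_0p,c_1p)$. Then $\nabla K(u)$ takes values in $\C p$ and
vanishes on the hyperplane $(c_0uz-c_1)V_{n-2}\subset V_{n-1}$. This gives (b)
with $\xi=c_1/c_0$ if $c_0c_1\neq0$, and (a) otherwise.

If the images do not lie in one line, then $n\geq4$ and
$(A_0,uA_1)=\chi(u)(Pw,Qw)$ for fixed maps $P,Q$ and a non-zero function $\chi$.
For $w\in V_{n-3}$ we get $uP(zw)=Qw$ for all $u$, so both sides vanish. Thus
$Pw=w_0p'$ and $Qw=w_{n-3}p''$ on $V_{n-2}$, and $p',p''$ are linearly dependent
by (ii). Therefore $\nabla K(u)(w)=\chi(u)(w_0p'+u^{-1}w_{n-2}p'')$ on $V_{n-1}$,
which is (c) or (a).
\end{proof}

\section{Functions of a reflection matrix}\label{s:fun}

\subsection{Shifts and resolvents}

The two lemmas of this subsection use nothing about $T$ except the Hecke
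relation $T^2=\be T+t$.

\begin{lm}
For $K,a,b\in\End(V)$ and scalars $\la,\mu$, one has
\begin{gather}
[T(K+\la)T,K+\la]=[TKT,K]+\be\la[T,K],\label{shift0}\\
E(a+\la,b+\mu)=E(a,b)+\be v(1-u^2)\la[T,b]-\be u(1-v^2)\mu[T,a].\label{shift}
\end{gather}
If $a$ and $b$ commute, then
\begin{multline}\label{E}
E(a,b)=(1-uv)\Bigl((v-u)[TaT,b]+\be u(aTb-bTa)\Bigr)\\+\be(v-u)uv\,[T,ab].
\end{multline}
\end{lm}
\begin{proof}
Substitute $vR(u/v)=(v-u)T+\be u$ and $R(uv)=(1-uv)T+\be uv$, open the brackets,
and use $[T^2,b]=\be[T,b]$.
\end{proof}

\begin{lm}\label{lm:fun}
Let $L$ be a constant solution and $b$ a polynomial in $L$. Then
\begin{equation}\label{exch}
[TLT,b]=0,\qquad [TbT,L]=\be(bTL-LTb).
\end{equation}
If the resolvents $G=(L-\la)^{-1}$ and $H=(L-\mu)^{-1}$ exist, then
\begin{equation}\label{res}
[TGT,H]=\be[T,GH]-\be\mu\,(GH\,T\,H-H\,T\,GH).
\end{equation}
\end{lm}
\begin{proof}
The first identity is clear. Multiply $TLTb=bTLT$ on both sides by
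$T-\be=tT^{-1}$. This gives $LTb(T-\be)=(T-\be)bTL$, which is the second
identity. Since $G$ is a polynomial in $L$,
\[
[TGT,H]=-H[TGT,L]H=-\be\,(GH\,T\,LH-LH\,T\,GH).
\]
It remains to substitute $LH=1+\mu H$.
\end{proof}

\subsection{Companion matrices}

For $p\in V_{n+1}$, define two operators on $V$:
\[
X_pf=p_nzf-\tau(f)p,\qquad Y_pf=\frac{p_0f-\ve(f)p}{z}.
\]
If $p_n\neq0$, we identify $V$ with $\C[z]/(p)$, and then $X_p/p_n$ is
multiplication by $z$. If moreover $p_0\neq0$, then $Y_p/p_0$ is its inverse.

\begin{prop}\label{pr:comp}
For every $p$, the operators $X=X_p$ and $Y=Y_p$ satisfy $XY=YX=p_0p_n$ and
\begin{gather}
[TXT,X]=[TXT,Y]=0,\qquad [TYT,X]=\be(YTX-XTY),\label{XY}\\
[TYT,Y]=\be[T,Y^2].\label{YY}
\end{gather}
Their displacements are
\begin{equation}\label{disp}
\begin{aligned}
\nabla X(w)&=-w_{n-2}\,p,&\quad
\nabla(X^2)(w)&=(p_{n-1}w_{n-2}-p_nw_{n-3})\,p,\\
\nabla Y(w)&=w_0\,p,&\quad
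\nabla(Y^2)(w)&=(p_0w_1-p_1w_0)\,p.
\end{aligned}
\end{equation}
\end{prop}
\begin{proof}
Formulas (\ref{disp}) follow from the definitions, using $Xw=p_nzw$ and
$Y(zw)=p_0w$ for $w\in V_{n-1}$. The other identities are polynomial in $p$, so
we may assume $p_0p_n\neq0$.

Let $F\in V\ot V$, and let $g(y)$ be the coefficient of $x^{n-1}$ in $F$. By
(\ref{edge}), $XTF=p_nyTF-g(x)p(y)$. Since $TyT=tx$, we get modulo $p(y)$
\[
TXT\,F\equiv tp_nxF-\Bigl(p(x)-\be x\,\frac{p(x)-p(y)}{x-y}\Bigr)g(y).
\]
Hence $TXT$ is a $\C[y]$-linear operator on $V\ot\C[y]/(p)$, so it commutes with
$X$. As $Y=p_0p_nX^{-1}$, the remaining identities follow from
Lemma~\ref{lm:fun} with $L=X$ and $\la=\mu=0$.
\end{proof}

\begin{rem}
If $p_0=0$, then $Y^2=-p_1Y$, and $Q=Y+p_1$ satisfies $XQ=p_1X$. By
(\ref{shift0}), identity (\ref{YY}) then says that $Q$ is a constant solution.
For $p_n\neq0$ this is an instance of the lemma behind the quantization of orbit
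bundles in \cite{MO}.
\end{rem}

\section{Classification of constant solutions}\label{s:const}

\begin{thm}\label{th:const}
Let $n\geq3$ and $q^2\neq1$. An operator $K\in\End(V)$ is a constant solution if
and only if it is a scalar or has one of the following types.
\begin{enumerate}
\item[\rm(I)] $K=X_p$, where $p\in V_{n+1}$.
\item[\rm(II)] $Kf=\bigl(c_0\ve(f)+c_1\tau(f)\bigr)h-c_0h(0)f$, where $h\in V$
and $c_0,c_1\in\C$.
\item[\rm(III)] For some $c\in\C^\times$ and $\delta\in V_3$,
\[
(Kf)(z)=\frac{z(lz+m)f(z)-z^{n-1}\delta(z)f(c/z)}{z^2-c},
\]
where $lz+m$ is the remainder of $z^{n-2}\delta(z)$ modulo $z^2-c$.
\end{enumerate}
\end{thm}
\begin{proof}
1. We first check that these operators are solutions. Type (I) is covered by
Proposition~\ref{pr:comp}, and type (III) by Proposition~\ref{pr:noumi} in the
Appendix.

For type (II), put $\phi=c_0\ve+c_1\tau$, $\psi=\phi-\be c_0\ve$ and
$\la=c_0h(0)$. Then $K=P-\la$, where $Pf=\phi(f)h$. By (\ref{edge}),
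\[
(1\ot\phi)T(f\ot g)=\psi(f)g+\be c_0\ve(g)f .
\]
This formula shows that $(\psi\ot\phi)T=\psi\ot\phi$ and
\[
PTP=\be\la P+(h\ot h)(\psi\ot\phi).
\]
The last summand commutes with $T$, because $T(h\ot h)=h\ot h$. So $P$ satisfies
the modified RE $[TPT,P]=[T,PTP]=\be\la[T,P]$, and $K$ is a solution by
(\ref{shift0}).

2. Conversely, let $K$ be a non-scalar solution, and apply
Proposition~\ref{pr:const}. The displacements of the operators (I), (II) and
(III) are exactly the maps (a), (d) and (c) listed there. In these three cases
$K=K'+\la$, where $K'$ is a non-scalar operator from our list. Then $\la=0$ by
(\ref{shift0}) and (\ref{scalar}).

In case (b) we have $K=Y_p+\la$ with $p\neq0$. By (\ref{shift0}), (\ref{YY}) and
(\ref{scalar}), the operator $Y_p^2+\la Y_p$ is a scalar. By (\ref{disp}), this
means that $p_0w_1+(\la-p_1)w_0=0$ for all $w\in V_{n-1}$. Hence $p=zh$ and
$\la=h(0)$, so $K$ has type (II) with $c_0=-1$ and $c_1=0$.
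\end{proof}

In particular, the set of constant solutions does not depend on $q$, and it meets
every regular conjugacy class of matrices. The operators (II) and (III) satisfy
quadratic equations. Namely, $K^2-lK$ is a scalar, where $l=c_1\tau(h)-c_0h(0)$
in type (II), and $l$ is as in the theorem in type (III).

\section{Classification of spectral solutions}\label{s:spec}

\begin{thm}\label{th:spec}
Let $n\geq3$ and $q^4\neq1$. Up to a scalar meromorphic factor, the spectral
solutions are the identity and the following functions.
\begin{enumerate}
\item[\rm(A)] For $0\neq p\in V_{n+1}$ and $\xi\in\C^\times$,
\[
\bigl(K(u)f\bigr)(z)=
\frac{p(\xi/u)(z-\xi u)f(z)-\xi(u^{-1}-u)f(\xi/u)\,p(z)}{uz-\xi}.
\]
\item[\rm(B)] For $\xi\in\C$ and a constant solution $K$ of type {\rm(II)} or
{\rm(III)}, with $l$ as above,
\[
K(u)=(1-u^2)K+\xi u+lu^2 .
\]
\item[\rm(C)] For $n\geq4$, $0\neq p\in V_{n+1}$ and $c_0,c_1\in\C^\times$,
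\[
K(u)=(1-u^2)(c_1X_p+c_0uY_p)+c_0p_1u-c_1p_{n-1}u^2,
\]
where $c_0^2p_0=c_1^2p_4$ if $n=4$, and $p_0=p_n=0$ if $n\geq5$.
\end{enumerate}
\end{thm}
\begin{proof}
For each of the three displacements in Proposition~\ref{pr:spec}, we exhibit a
commuting family $K_0(u)$ which has it, up to a scalar factor. A spectral
solution with that displacement is then proportional to
\[
K_0(u)+\frac{u\,\mu_u}{1-u^2}
\]
for some scalar function $\mu_u$. Put $a=K_0(u)$ and $b=K_0(v)$. By
(\ref{shift}), this function is a solution if and only if
\begin{equation}\label{crit}
E(a,b)+\be uv\,[T,\mu_ub-\mu_va]=0 .
\end{equation}
We solve (\ref{crit}) in each case.

1. Let $K_0(u)=K$ be constant and non-scalar, so that $[T,K]\neq0$. By
(\ref{E}),
\[
E(K,K)=(v-u)\bigl((1-uv)[TKT,K]+\be uv[T,K^2]\bigr).
\]
If (\ref{crit}) holds for all $u,v$, then both $[TKT,K]$ and $[T,K^2]$ are
multiples of $[T,K]$. By (\ref{shift0}), after adding a scalar to $K$ we may
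assume that $K$ is a constant solution. By (\ref{scalar}), $K^2-lK$ is a scalar
for some $l$. Now (\ref{crit}) becomes $(v-u)l+\mu_u-\mu_v=0$, that is,
$\mu_u=\xi+lu$. The minimal polynomial of $X_p$ has degree $n\geq3$ if
$p_n\neq0$, and $X_p$ has type (II) if $p_n=0$. So Theorem~\ref{th:const} gives
exactly the family (B).

2. Denote by $K_A(u)$ the operator in (A). The numerator there has degree at most
$n$ and vanishes at $z=\xi/u$, so $K_A(u)\in\End(V)$. Its displacement is
\[
\nabla K_A(u)(w)=\xi(u^{-2}-1)\,w(\xi/u)\,p .
\]
We claim that $K_A(u)$ is a commuting family and a solution. Both statements are
polynomial in $p$, so let $p_n\neq0$. Put $L=X_p/p_n$, $G=(L-\xi/u)^{-1}$ and
$H=(L-\xi/v)^{-1}$. Then $K_A(u)=p(\xi/u)(L-\xi u)(uL-\xi)^{-1}$, which is
proportional to $G+\xi^{-1}u/(1-u^2)$. Since $(v-u)GH=\xi^{-1}uv(G-H)$, identity
(\ref{res}) takes the form
\[
(v-u)[TGT,H]+\be u(GTH-HTG)=\be(v-u)[T,GH].
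\]
Hence $E(G,H)=\be(v-u)[T,GH]=\be\xi^{-1}uv[T,G-H]$ by (\ref{E}). So (\ref{crit})
holds with $a=G$, $b=H$ and $\mu_u=\xi^{-1}$, which proves the claim.

Now take $K_0=K_A$, with any $p\neq0$. Equation (\ref{crit}) says that
$\mu_ub-\mu_va$ is a scalar. The displacements of $a$ and $b$ are linearly
independent for generic $u,v$, so $\mu_u=0$. This gives exactly the family (A).

3. Let $n\geq4$ and $K_0(u)=c_1X+c_0uY$, where $X=X_p$ and $Y=Y_p$. By
(\ref{disp}), this family has the displacement (c) of
Proposition~\ref{pr:spec}. Substitute (\ref{XY}) and (\ref{YY}) into (\ref{E}).
The terms containing $YTX-XTY$ cancel, and we get
\[
E(a,b)=\be(v-u)uv\,[T,c_0^2Y^2+c_1^2X^2].
\]
Thus (\ref{crit}) holds if and only if the operator
\[
(v-u)(c_0^2Y^2+c_1^2X^2)+c_1(\mu_u-\mu_v)X+c_0(v\mu_u-u\mu_v)Y
\]
is a scalar, that is, has zero displacement. We compute the latter by
(\ref{disp}). As $n\geq4$, the coordinates $w_0$ and $w_{n-2}$ differ from $w_1$
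and $w_{n-3}$. So the condition splits into
\begin{gather*}
v\mu_u-u\mu_v=(v-u)c_0p_1,\qquad \mu_u-\mu_v=(v-u)c_1p_{n-1},\\
c_0^2p_0w_1=c_1^2p_nw_{n-3}\quad\mbox{for all }w\in V_{n-1}.
\end{gather*}
The first two equations mean that $\mu_u=c_0p_1-c_1p_{n-1}u$. The last one means
that $c_0^2p_0=c_1^2p_4$ for $n=4$, and that $p_0=p_n=0$ for $n\geq5$. This gives
exactly the family (C).
\end{proof}

\begin{rem}
The non-scalar members of (A), (B) and (C) are distinguished by their
displacements. For $n=3$ there are two families, as in \cite{MY}. In that
dimension the displacement (c) of Proposition~\ref{pr:spec} is a case of (b),
which explains why (C) first appears for $n=4$.
\end{rem}

\section*{Appendix}

Here we treat the operators of type (III). Generically they are gauge transforms
of Noumi's operator \cite{N}. We give a direct proof that covers all values of
the parameters.

\begin{prop}\label{pr:noumi}
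An operator $K$ of type {\rm(III)} preserves $V$ and is a constant solution, and
$K^2-lK$ is a scalar.
\end{prop}
\begin{proof}
The numerator in (III) is a polynomial of degree at most $n+1$ which vanishes at
$z=\pm\sqrt c$. So $K$ preserves $V$.

Put $\bar x=c/x$, $\bar y=c/y$ and $\ell(y)=ly+m$. Let $\sigma_x$, $\sigma_y$ and
$s$ be the substitutions $x\mapsto\bar x$, $y\mapsto\bar y$ and
$x\leftrightarrow y$. The formula for $K$ defines an operator on $\C(x,y)$,
\[
K=\alpha(y)+\gamma(y)\sigma_y,\qquad
\alpha(y)=\frac{\ell(y)}{y-\bar y},\qquad
\gamma(y)=\frac{y^{n-1}\delta(y)}{c-y^2}.
\]
Since $\alpha(y)+\alpha(\bar y)=l$, the operator $K^2-lK$ is multiplication by a
rational function of $y$. It preserves $V$, so it is a constant $k$.

The formula for $K$ and the relations (\ref{rel}) give
\begin{align*}
Ky&=\bar yK+\ell(y),& K\bar y&=yK-\ell(y),\\
Tx^{-1}&=y^{-1}(T-\be),& Ty^{-1}&=x^{-1}T+\be y^{-1},\\
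T\,\frac yx&=\frac xy\,(T-\be)-\be,& T\,\frac xy&=\frac yx\,T+\be+\be\,\frac xy .
\end{align*}
Put $N=KTK$. Moving the functions to the left, we find
\begin{align*}
N\,xy&=KT\Bigl(c\,\frac xy\,K+lxy+mx\Bigr)\\
&=\bar x\bar y\,N+cl\,U_1+cm\,U_2+\ell(x)\ell(y)\,T+\be k(c+xy),
\end{align*}
where $U_1=\frac yx\,TK+\frac xy\,KT+\be K$ and $U_2=x^{-1}TK+y^{-1}KT$. Both
$U_1$ and $U_2$ commute with $T$, because
\begin{align*}
TU_1=U_1T&=\frac yx\,TKT+\frac xy\,K(\be T+t)+\be KT,\\
TU_2=U_2T&=x^{-1}TKT+y^{-1}K(\be T+t).
\end{align*}
Therefore $Z=[T,N]=[TKT,K]$ satisfies $Z\,xy=\bar x\bar y\,Z$.

Write $Z=\sum_gZ_g\,g$ with $Z_g\in\C(x,y)$, where $g$ runs over the group of
order $8$ generated by $s$ and $\sigma_y$. Distinct field automorphisms are
linearly independent, so $Z_g=0$ unless $g(xy)=\bar x\bar y$. This leaves only
$g=\sigma_x\sigma_y$ and $g=\sigma_x\sigma_ys$, which form a double coset of
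$\{1,s\}$. Since $T$ involves only $1$ and $s$, we have $Z=[T,N']$, where $N'$ is
the part of $N$ supported on this double coset:
\[
N'=\gamma(x)\gamma(y)\,\frac{txy-c}{xy-c}\;\sigma_x\sigma_ys .
\]
The coefficient is symmetric in $x$ and $y$. The substitution
$\sigma_x\sigma_ys$ fixes $x/y$ and commutes with $s$, so it commutes with $T$.
Hence $Z=0$.
\end{proof}

\end{document}
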